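\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\vac}{|0\rangle}
\newcommand{\vact}{|\theta\rangle}
\newcommand{\fusion}[3]{{\binom{#3}{#1\;#2}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large Fusion rules for the even part of symplectic fermions\\
from the residue theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Abe and Arike that the simple modules for the even part of $d$ pairs of symplectic fermions fuse like the elements of the Klein four group. The proof treats all $d$ at once and uses neither Frenkel--Zhu bimodules nor tensor categories. It rests on the fact that a correlation function with two insertions of the same fermion is a polynomial, up to an explicit factor.
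\end{abstract}

\tableofcontents

\section{Introduction}
Our purpose is to give an elementary derivation of the fusion rules for the vertex operator algebra $\F^+$, the even part of $d$ pairs of symplectic fermions.

Abe \cite{Abe} showed that $\F^+$ has exactly four simple modules: the even and odd parts of an untwisted Fock space $\F$ and of a twisted Fock space $\F_t$. Abe and Arike \cite{AA} proved that the dimensions of the spaces of intertwining operators among them are the structure constants of the group ring of $\Z/2\Z\times\Z/2\Z$. For $d=1$ they obtain upper bounds from Frenkel--Zhu bimodules. This requires generators of three bimodules, found by inductions and the evaluation of a determinant, and then relations computed case by case. They pass to general $d$ through a tensor product subalgebra.

McRae \cite{McR2} later computed the fusion products themselves, which contain more information than these dimensions. His derivation rests on the tensor structure for the triplet algebra \cite{TW}, on extension theory \cite{CKM}, and on his theorem on Deligne products. Runkel \cite{Ru} computed spaces of vertex operators which, by definition, satisfy exchange relations with the odd modes. For intertwining operators of $\F^+$ such relations are not given in advance.

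We obtain the relations that we need directly. Let $I$ be an intertwining operator and let $h(x)$ be one of the fermions. The product $h(x)h(y)$ is regular on the diagonal, and its Taylor coefficients there are vertex operators of $\F^+$. So its correlation function with $I$ is defined to all orders along the diagonal. A degree count shows that this function becomes a polynomial in $x$ and $y$ once its singularities at $0$ and $1$ are cleared (Proposition \ref{prop-poly}). A polynomial has no half-integral exponents, and this forces the number of twisted modules to be even. The residue theorem in $y$ then determines, up to a scalar, the lowest component of $I(u,1)v$ for one convenient pair $u,v$. This gives all the remaining upper bounds.

Several ingredients are borrowed. The nonzero intertwining operators and the reduction by symmetry are those of \cite{AA}. Lemmas \ref{lem-rat} and \ref{lem-nonzero} are standard \cite{FHL,DL}, and we include their proofs. Bilocal generating fields are familiar for $W_{1+\infty}$ (see \cite{GT}), and clearing branch points by an algebraic factor is a usual device for twist fields \cite{DFMS}. The multiplicativity of twistings, of which Lemma \ref{lem-sector} is an instance, is proved by categorical methods in \cite{McR1}. Our contribution is to deduce Proposition \ref{prop-poly} from the axioms for the even algebra alone, and to read off the fusion rules from it. The only results used without proof are the construction and classification of simple modules in \cite{Abe}, and the general facts in Proposition \ref{prop-sym}.

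Section 2 collects the facts on intertwining operators, and Section 3 describes $\F^+$ and its simple modules. Section 4 studies correlation functions of two fermions. The fusion rules are derived in Section 5.

\section{Preliminaries}
\subsection{Intertwining operators}
Let $V$ be a vertex operator algebra. All modules in this paper have the form $M=\bigoplus_{n\ge0}M_{r+n}$ with finite-dimensional $L_0$-eigenspaces $M_{r+n}$. We write $|v|$ for the weight of a homogeneous vector, $D(M)=\bigoplus_n M_{r+n}^*$ for the contragredient module, and $\overline M=\prod_nM_{r+n}$.

An \emph{intertwining operator} of type $\fusion{L}{M}{N}$ assigns linearly to $u\in L$ a series $I(u,z)=\sum_{\alpha\in\C}u_{(\alpha)}z^{-\alpha-1}$ with coefficients in $\Hom_\C(M,N)$. It is required that $u_{(\alpha+n)}v=0$ for large integers $n$, that $I(L_{-1}u,z)=\frac{d}{dz}I(u,z)$, and that
\begin{multline}\label{eq-borcherds}
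\sum_{i\ge0}\binom{m}{i}(a_{(n+i)}u)_{(\alpha+m-i)}v\\
=\sum_{i\ge0}(-1)^i\binom{n}{i}\bigl(a_{(m+n-i)}u_{(\alpha+i)}v-(-1)^nu_{(\alpha+n-i)}a_{(m+i)}v\bigr)
\end{multline}
for all $a\in V$, $u\in L$, $v\in M$, $\alpha\in\C$ and $m,n\in\Z$. These operators form a vector space $I_V\fusion{L}{M}{N}$, whose dimension is the \emph{fusion rule}.

Taking for $a$ the Virasoro element and $(m,n)=(1,0)$, we see that $u_{(\alpha)}v$ has weight $|u|+|v|-\alpha-1$ for homogeneous $u$ and $v$. Thus $I(u,1)v=\sum_\alpha u_{(\alpha)}v$ is a well-defined element of $\overline N$, and these elements determine $I$.

\begin{proposition}[{\cite[Sections 5.3--5.5]{FHL}}]\label{prop-sym}
The contragredient of a simple module is simple. For any modules $L,M,N$ there are linear isomorphisms
\[
I_V\fusion{L}{M}{N}\cong I_V\fusion{M}{L}{N},\qquad
I_V\fusion{L}{M}{N}\cong I_V\fusion{L}{D(N)}{D(M)}.
\]
\end{proposition}

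\subsection{Correlation functions}
Put $R=\C[x,x^{-1},(x-1)^{-1}]$. The expansion of an element of $R$ at $p=0,1,\infty$ is its Laurent series in $x$, $x-1$, $x^{-1}$, respectively. As usual $\Res_\infty$ is minus the coefficient of $x^{-1}$, so the three residues of an element of $R$ have sum zero.

\begin{lemma}\label{lem-rat}
Let $I\in I_V\fusion{L}{M}{N}$, $a\in V$, $u\in L$, $v\in M$ and $w'\in D(N)$. Then
\begin{align*}
S_0&=\langle w',I(u,1)Y(a,x)v\rangle,\\
S_1&=\langle w',I(Y(a,x-1)u,1)v\rangle,\\
S_\infty&=\langle w',Y(a,x)I(u,1)v\rangle
\end{align*}
are the expansions at $0,1,\infty$ of a single element of $R$.
\end{lemma}
\begin{proof}
Pairing \eqref{eq-borcherds} with $w'$ and summing over $\alpha$ gives
\begin{equation}\label{eq-res}
\sum_{p=0,1,\infty}\Res_p\,x^m(x-1)^nS_p=0\qquad(m,n\in\Z).
\end{equation}
Choose $k\ge0$ such that $x^kS_0$ and $(x-1)^kS_1$ have no pole. The cases $m\ge k$, $n=k$ show that $x^k(x-1)^kS_\infty$ is a polynomial. So $S_\infty$ is the expansion of some $S\in R$ with poles of order at most $k$ at $0$ and $1$. By the residue theorem, \eqref{eq-res} also holds for the differences $S_p-S$, and the difference at $\infty$ is zero. Taking $n=k$ and all $m$ gives $S_0=S$. Taking $m=k$ and all $n$ gives $S_1=S$.
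\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition 11.9]{DL}}]\label{lem-nonzero}
Let $L$ and $M$ be simple and let $I\in I_V\fusion{L}{M}{N}$ be nonzero. Then $I(u,1)v\ne0$ for all nonzero $u\in L$ and $v\in M$.
\end{lemma}
\begin{proof}
If $I(u,1)v=0$, then $S_\infty=0$ for all $a$ and $w'$, so $S_0=S_1=0$ by Lemma \ref{lem-rat}. Hence the equation $I(u,1)v=0$ persists when any $a_{(n)}$ is applied to $u$ or to $v$. Since $u$ generates $L$ and $v$ generates $M$, we get $I=0$.
\end{proof}

The \emph{leading term} of a nonzero element of $\overline N$ is its nonzero homogeneous component of lowest weight.

\section{The vertex operator algebra $\F^+$ and its simple modules}
\subsection{Fock spaces}
We recall the construction in \cite{Abe}. Fix $d\ge1$. Let $\h$ be a symplectic vector space with basis $B=\{e^i,f^i\mid1\le i\le d\}$, where $\langle e^i,f^j\rangle=-\delta_{ij}$ and $\langle e^i,e^j\rangle=\langle f^i,f^j\rangle=0$. We abbreviate $e=e^1$ and $f=f^1$.

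The Fock spaces $\F$ and $\F_t$ carry operators $h_{(r)}$, depending linearly on $h\in\h$, with
\[
[h_{(r)},h'_{(s)}]_+=r\langle h,h'\rangle\delta_{r+s,0}.
\]
The indices run over $\Z$ for $\F$ and over $\frac12+\Z$ for $\F_t$. Each space is the exterior algebra on the generators $h_{(-r)}$ with $h\in B$ and $r>0$. The units are denoted by $\vac\in\F$ and $\vact\in\F_t$. Negative modes act by multiplication, and $h_{(0)}=0$ on $\F$. For $r>0$, the modes $e^i_{(r)}$ and $f^i_{(r)}$ are nonzero multiples of the derivatives with respect to $f^i_{(-r)}$ and $e^i_{(-r)}$, respectively. A vector involves only finitely many generators, so for $h\in B$,
\begin{equation}\label{eq-inj}
w\ne0\quad\Longrightarrow\quad h_{(r)}w\ne0\ \text{ for all sufficiently negative }r.
\end{equation}

Set $h(x)=\sum_rh_{(r)}x^{-r-1}$ and $\partial^{(j)}=\frac1{j!}\frac{d^j}{dx^j}$. The space $\F$ is a vertex operator superalgebra, in which the vertex operator of $h^1_{(-j_1-1)}\cdots h^l_{(-j_l-1)}\vac$ is the normally ordered product of $\partial^{(j_1)}h^1(x),\dots,\partial^{(j_l)}h^l(x)$. The space $\F_t$ is a parity-twisted $\F$-module. The vertex operator of $a\in\F$ on it, also denoted by $Y(a,x)$, is given by the same rule applied to $\exp(\Delta(x))a$. Here
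\[
\Delta(x)=\sum_{m,n\ge0}\sum_{i=1}^dc_{mn}e^i_{(m)}f^i_{(n)}x^{-m-n},
\]
and the values of the constants $c_{mn}$ will not matter. The vectors $\vac$ and $\vact$ have weights $0$ and $-d/8$, and $h_{(r)}$ lowers weights by $r$.

For $h\in B$, the modes of $h$ anticommute with one another, so normal ordering has no effect on their products. Moreover $\Delta(x)$ kills every monomial in the modes of $h$ alone. On both Fock spaces we therefore have $Y(h_{(-1)}\vac,x)=h(x)$ and
\begin{equation}\label{eq-quad}
Y(h_{(-1)}h_{(-j-1)}\vac,x)=h(x)\,\partial^{(j)}h(x)\qquad(j\ge0).
\end{equation}

For $n\in\frac12\Z$ with $n\ge-\frac12$, define vectors $v_n$ by
\[
v_0=\vac,\qquad v_{-\frac12}=\vact,\qquad v_{n+1}=e_{(-n-1)}v_n.
\]

\begin{lemma}\label{lem-pure}
In the Fock space containing $v_n$, the common kernel of the operators
\[
e_{(r)}\ \ (r\ge-n),\qquad f_{(r)}\ \ (r>n),\qquad h_{(r)}\ \ (h\in B\setminus\{e,f\},\ r>0)
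\]
is $\C v_n$.
\end{lemma}
\begin{proof}
The positive modes in the list are, up to scalars, the derivatives with respect to all generators except the $e_{(-r)}$ with $0<r\le n$. Their common kernel is the exterior algebra on these finitely many generators. The negative modes in the list multiply by these same generators, so they cut out the top exterior power, which is $\C v_n$.
\end{proof}

\subsection{Simple $\F^+$-modules}
Let $\F^\pm$ and $\F_t^\pm$ be the even and odd parts of the two exterior algebras.

\begin{theorem}[{\cite[Theorem 4.2]{Abe}}]\label{thm-abe}
The modules $\F^+,\F^-,\F_t^+,\F_t^-$ form a complete list of inequivalent simple modules for the vertex operator algebra $\F^+$.
\end{theorem}

We index them by $G=\Z/2\Z\times\Z/2\Z$ as in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\lambda&(0,0)&(1,0)&(0,1)&(1,1)\\ \hline
\F^\lambda&\F^+&\F^-&\F_t^+&\F_t^-\\
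\text{lowest weight}&0&1&-\frac d8&\frac12-\frac d8\\
\text{dimension of the lowest weight space}&1&2d&1&2d\\
\text{a lowest weight vector}&v_0&v_1&v_{-\frac12}&v_{\frac12}
\end{array}
\]
The lowest weight and the dimension of its weight space together distinguish the four modules, and both are preserved by $D$. Hence each simple module is self-dual. By Proposition \ref{prop-sym}, \emph{the fusion rule of type $\fusion{L}{M}{N}$ is symmetric in the three simple modules $L,M,N$.}

We put $\e(M)=0$ for $M=\F^\pm$ and $\e(M)=\frac12$ for $M=\F_t^\pm$.

\section{Correlation functions of two fermions}
In this section $L,M,N$ are simple $\F^+$-modules, $I$ is an intertwining operator of type $\fusion{L}{M}{N}$, and $u\in L$, $v\in M$, $h\in B$ are fixed. We write $\e_0=\e(M)$, $\e_1=\e(L)$ and $\e_\infty=\e(N)$.

\subsection{Polynomiality}
A product of two modes preserves each simple module. So for $w'\in D(N)$ we may form the series
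\begin{align*}
F_0(x,y)&=\langle w',I(u,1)h(x)h(y)v\rangle,\\
F_1(x,y)&=\langle w',I(h(x-1)h(y-1)u,1)v\rangle,\\
F_\infty(x,y)&=\langle w',h(x)h(y)I(u,1)v\rangle.
\end{align*}
They are antisymmetric in $x$ and $y$. Since weights are bounded below, $h_{(r)}u$, $h_{(r)}v$ and $w'\circ h_{(-r)}$ vanish for large $r$. Hence there is an integer $k\ge0$ such that
\begin{align*}
F_0&\in(xy)^{-k-\e_0}\,\C[[x,y]],\\
F_1&\in\bigl((x-1)(y-1)\bigr)^{-k-\e_1}\,\C[[x-1,y-1]],\\
F_\infty&\in(xy)^{k+\e_\infty}\,\C[[x^{-1},y^{-1}]].
\end{align*}
Put
\[
g(x)=x^{k+\e_0}(x-1)^{k+\e_1}.
\]
For $p=0,1,\infty$, let $g_p$ be the expansion at $p$ of a branch of $g$. It is determined up to sign.

\begin{proposition}\label{prop-poly}
There is a polynomial $P\in\C[x,y]$ such that
\[
g_p(x)g_p(y)F_p(x,y)=P(x,y)\qquad\text{for }p=0,1,\infty.
\]
\end{proposition}
\begin{proof}
Denote the left-hand side by $H_p$. With $m=3k+\e_0+\e_1+\e_\infty$ we have
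\begin{equation}\label{eq-H}
H_0\in\C[[x,y]],\quad H_1\in\C[[x-1,y-1]],\quad H_\infty\in(xy)^m\,\C[[x^{-1},y^{-1}]].
\end{equation}
For $j\ge0$ the Leibniz rule gives
\[
\partial_y^{(j)}H_p\big|_{y=x}
=\sum_{i=0}^j\bigl(g_p\,\partial^{(j-i)}g_p\bigr)(x)\cdot\partial_y^{(i)}F_p\big|_{y=x}.
\]
Each factor on the right is the expansion at $p$ of an element of $R$ that does not depend on $p$. For the first factor this holds because $g^2$ and $g'/g$ lie in $R$. For the second it is Lemma \ref{lem-rat} with $a=h_{(-1)}h_{(-i-1)}\vac\in\F^+$, by \eqref{eq-quad}. Thus the three series $\partial_y^{(j)}H_p|_{y=x}$ are the expansions of one element $P_j\in R$.

By \eqref{eq-H}, $P_j$ has no pole at $0$ or $1$, so it is a polynomial. Its expansion at $\infty$ has no exponent greater than $2m-j$, so $P_j=0$ for $j>2m$. Therefore
\[
P(x,y)=\sum_{j\ge0}P_j(x)(y-x)^j
\]
is a polynomial, and $\partial_y^{(j)}(H_p-P)|_{y=x}=0$ for all $j$ and $p$.

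It remains to see that this forces $H_p=P$. Let $p=0$ or $\infty$. By \eqref{eq-H}, each homogeneous component of $H_p-P$ is a finite sum $\sum_\beta c_\beta x^{n-\beta}y^\beta$ with $\beta\in\frac12\Z$. The vanishing just obtained says that $\sum_\beta c_\beta\binom{\beta}{j}=0$ for all $j\ge0$. Since the $\binom{\beta}{j}$ span all polynomials in $\beta$, every $c_\beta$ is zero. For $p=1$ the same argument applies in the variables $x-1$ and $y-1$.
\end{proof}

\subsection{Twisted sectors and leading terms}

\begin{lemma}\label{lem-sector}
If an odd number of $L,M,N$ lie in $\F_t$, then $I=0$.
\end{lemma}
\begin{proof}
In this case $m\in\frac12+\Z$ in \eqref{eq-H}, so all exponents in $H_\infty$ are non-integral. As $H_\infty$ is a polynomial, it vanishes, and so does $F_\infty$. This holds for every $w'$. Hence each homogeneous component of $I(u,1)v$ is killed by all $h_{(r)}h_{(s)}$, and it is zero by two applications of \eqref{eq-inj}. Since $u$ and $v$ are arbitrary, $I=0$.
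\end{proof}

\begin{lemma}\label{lem-ward}
Suppose that $\e_1=0$ and $\e_0=\e_\infty=\e$, and that $I(u,1)v$ is nonzero with leading term $w$. Let $\varphi\in x^\e R$ have the expansions
\[
\sum_r\alpha_rx^r\ \text{ at }0,\qquad
\sum_j\beta_j(x-1)^j\ \text{ at }1,\qquad
\sum_{r\le s}\gamma_rx^r\ \text{ at }\infty,
\]
where $\gamma_s\ne0$. If $\sum_r\alpha_rh_{(r)}v=0$ and $\sum_j\beta_jh_{(j)}u=0$, then $h_{(s)}w=0$.
\end{lemma}
\begin{proof}
Fix $w'\in D(N)$, and let $g$ and $P$ be as in Proposition \ref{prop-poly}. Then $\rho=\varphi/g$ lies in $R$. Denote by $\varphi_p$ the expansion of $\varphi$ at $p$, and choose the $g_p$ using the same branches of $x^\e$. For each $p$,
\[
\Res_{y=p}\rho(y)P(x,y)=g_p(x)\Res_{y=p}\varphi_p(y)F_p(x,y).
\]
The two hypotheses say that the right-hand side vanishes for $p=0$ and $p=1$. The left-hand sides are polynomials in $x$ whose sum is zero by the residue theorem. So the right-hand side also vanishes for $p=\infty$. Since $w'$ is arbitrary, we obtain
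\[
\sum_{r\le s}\gamma_r\,h_{(l)}h_{(r)}I(u,1)v=0\qquad\text{for all }l\in\e+\Z.
\]
The component of weight $|w|-l-s$ of this equation is $\gamma_sh_{(l)}h_{(s)}w=0$. Now \eqref{eq-inj} gives $h_{(s)}w=0$.
\end{proof}

\section{Fusion rules for simple $\F^+$-modules}
\subsection{The case of an untwisted first module}

\begin{proposition}\label{prop-untw}
Let $L=\F^{(i,0)}$ with $i\in\{0,1\}$, and let $M=\F^\mu$ and $N=\F^\nu$ lie in the same Fock space. The fusion rule of type $\fusion{L}{M}{N}$ is $1$ if $\nu=(i,0)+\mu$, and $0$ otherwise.
\end{proposition}
\begin{proof}
Take $u=v_i\in L$, and let $v=v_n\in M$ be the vector in the table of Section 3.2. Let $I$ be a nonzero intertwining operator of type $\fusion{L}{M}{N}$. By Lemma \ref{lem-nonzero}, $I(u,1)v$ has a leading term $w\ne0$. We claim that
\begin{equation}\label{eq-claim}
w\in\C v_{n+i}.
\end{equation}
We apply Lemma \ref{lem-ward} with $s\in n+\Z$, using Lemma \ref{lem-pure} for the modes that kill $v$.

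Let $i=0$, so that $u=\vac$ is killed by all $h_{(j)}$ with $j\ge0$. Taking $\varphi=x^s$, we see that each $h_{(s)}$ which kills $v_n$ also kills $w$. Lemma \ref{lem-pure} gives \eqref{eq-claim}.

Let $i=1$, so that $u=e_{(-1)}\vac$. There are three kinds of modes to consider.
\begin{enumerate}
\item[(a)] For $h=e$ and $s\ge-n-1$, take $\varphi=x^{s+1}/(x-1)$. Its exponents at $0$ are at least $-n$, and $e_{(r)}v=0$ for $r\ge-n$. Its pole at $1$ is simple, and $e_{(j)}u=0$ for $j\ge-1$.
\item[(b)] For $h=f$ and $s>n+1$, take $\varphi=(s-1)x^s-sx^{s-1}$. Here $s\ge n+2>1$, so $\gamma_s\ne0$. Both exponents exceed $n$, and $f_{(r)}v=0$ for $r>n$. At $1$ the function is regular with $\beta_1=\varphi'(1)=0$, and $f_{(j)}u=0$ for $j=0$ and $j\ge2$.
\item[(c)] For $h\in B\setminus\{e,f\}$ and $s>0$, take $\varphi=x^s$. We have $h_{(s)}v=0$, and $h_{(j)}u=0$ for $j\ge0$.
\end{enumerate}
In each case Lemma \ref{lem-ward} gives $h_{(s)}w=0$. These modes are exactly those listed in Lemma \ref{lem-pure} for $v_{n+1}$, so \eqref{eq-claim} follows.

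Since $v_{n+i}\in\F^{(i,0)+\mu}$, the claim shows that a nonzero $I$ can exist only if $\nu=(i,0)+\mu$. In that case, send $I$ to the coefficient of the monomial $v_{n+i}$ in $I(u,1)v$. By the claim, this linear functional is nonzero on every nonzero $I$. So the fusion rule is at most $1$.

Finally, the action of $\F$ on the Fock space containing $M$ restricts to an intertwining operator of type $\fusion{L}{M}{N}$ with $\nu=(i,0)+\mu$. Indeed, for $a\in\F^+$ the Borcherds identity of the (possibly twisted) $\F$-module is \eqref{eq-borcherds}. This operator is nonzero, because $Y(v_0,z)v_n=v_n$ and $Y(v_1,z)v_n=e(z)v_n\ne0$.
\end{proof}

\subsection{The general case}
The \emph{fusion algebra} of $\F^+$ is the free abelian group on the four simple modules, with the fusion rules as structure constants.

\begin{theorem}[Abe--Arike]
For every $d\ge1$ and all $\lambda,\mu,\nu\in G$,
\[
\dim_\C I_{\F^+}\fusion{\F^\lambda}{\F^\mu}{\F^\nu}=
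\begin{cases}
1&\text{if }\lambda+\mu=\nu,\\
0&\text{otherwise}.
\end{cases}
\]
In particular, the fusion algebra of $\F^+$ does not depend on $d$ and is isomorphic to the group ring $\Z[\Z/2\Z\times\Z/2\Z]$.
\end{theorem}
\begin{proof}
Suppose that an odd number of the three modules lie in $\F_t$. Then $\lambda+\mu\ne\nu$, and the fusion rule is $0$ by Lemma \ref{lem-sector}.

Otherwise one of the modules lies in $\F$, and the other two lie in a common Fock space. The fusion rule is symmetric in $\lambda,\mu,\nu$ by Section 3.2. So is the condition $\lambda+\mu=\nu$, which is equivalent to $\lambda+\mu+\nu=0$. We may therefore assume that $\F^\lambda\subset\F$, and Proposition \ref{prop-untw} completes the proof.
\end{proof}

\end{document}
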